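\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\qi}{q_{\mathrm{init}}}
\newcommand{\qa}{q_{\mathrm{acc}}}

\title{\textbf{Conjugacy of multidimensional substitutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A primitive multidimensional substitution generates a minimal dynamical system, and very different rules can generate the same system. We ask when this can be detected by an algorithm.

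We prove that topological conjugacy and factorization are decidable for aperiodic self-similar tilings of finite local complexity, in every dimension and for arbitrary tile shapes and inflation factors. The same holds for the $\bbZ^d$-subshifts that code such tilings. Conjugacy is also decidable for self-affine tilings whose expansions commute. In contrast, it is undecidable for primitive two-dimensional substitutions by rectangles whose rows can slide against each other.
\end{abstract}

\section{Introduction}

A substitution is a finite description of a dynamical system, and the description is far from unique. For example, $0 \mapsto 01$, $1 \mapsto 0$ and $a \mapsto ab$, $b \mapsto c$, $c \mapsto ab$ generate \emph{conjugate} subshifts: one passes from the first to the second by writing $a,b,c$ for the blocks $01,10,00$. In dimension one, Durand and Leroy \cite{DL22} proved that conjugacy of minimal substitution subshifts is decidable.

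In higher dimensions a substitution must also say how the images of the cells are assembled. The simplest case is that of \emph{constant shape}, where all the images have the same support and are placed along a lattice. The Penrose tilings, the Rauzy tilings and the substitutions on discrete planes are not of this kind. Their images are assembled either by an expanding linear map, or by a finite list of concatenation rules in $\bbZ^d$. Jolivet and Kari \cite{JK12} showed that one cannot decide whether a list of concatenation rules defines a substitution at all.

This article is about the next two questions. Suppose that we are given two well-defined primitive substitutions, generating systems $X$ and $Y$.
\begin{enumerate}
\itemsep=0pt
\item \emph{Factorization}: is there a continuous map from $X$ onto $Y$ that commutes with the translations?
\item \emph{Conjugacy}: is there such a map which is bijective?
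\end{enumerate}
There are three obstacles to an algorithm. A conjugacy between tiling spaces need not be given by a local rule \cite{Pet99,RS01}. If it is, its radius is not known in advance. Finally, checking that a given rule maps $X$ into $Y$ involves infinitely many patterns.

We will prove that both problems are decidable for aperiodic self-similar tilings of $\bbR^d$ with finite local complexity under translations (Theorem~\ref{theo:dec}). The substitutions are given by algebraic numbers. The tiles may be fractal or disconnected, the two expansions may differ, and no Pisot condition is needed. Both problems are also decidable for the $\bbZ^d$-subshifts that code these tilings (Theorem~\ref{theo:grid}). For self-affine tilings, we decide conjugacy whenever the two expansions commute or one of them is a similarity (Theorem~\ref{theo:comm}). On the other hand, conjugacy is undecidable for primitive substitutions in $\bbZ^2$ that stack rows of rectangles of unequal widths (Theorem~\ref{theo:und}).

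As applications, we decide conjugacy of block substitutions with different block sizes, conjugacy of self-similar tilings up to rotation and scaling, and homeomorphism of substitution tiling spaces on the line and for planar expansions with an irrational angle (Section~\ref{sec:applis}).

The extension of decision problems on substitutions to self-similar tilings was proposed in \cite[Section~5.6]{Dur13}. The closest earlier result is due to Cabezas and Leroy \cite{CL24}, who decide factorization and conjugacy for aperiodic primitive constant-shape substitutions with a common expansion matrix. Our main tool, the renormalization $F \mapsto \tau^{-m}F\sigma^n$ of a map by the two substitutions, goes back to Host and Parreau \cite{HP89}; see also \cite{ST15}. In the self-similar case, qualitative rigidity statements close to Theorem~\ref{theo:rig} appear in \cite{HRS05,BS07,Kwa11}, and the multiplicative dependence of the inflation factors is proved in \cite{CD08}. We give a complete proof because we need an explicit radius, as well as the self-affine case. The undecidability proof reads one sequence of digits at two speeds, an idea used for self-affine sets in \cite{Dub93,JK14}.

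We do not settle the case of two non-commuting expansions neither of which is a similarity, nor the homeomorphism problem in general. They are listed in the last section.

\section{Definitions}

\subsection{Configurations and spaces}

Let $\mcA$ be a finite alphabet. A \emph{cell} is a pair $[v,a]$ with $v \in \bbR^d$ and $a \in \mcA$. A \emph{configuration} $x$ is a set of cells with finitely many cells in each bounded region, and the vectors of its cells are its \emph{sites}. A \emph{pattern} is a finite configuration. We write $x|_U$ for the set of cells of $x$ with vector in $U$, and we say that $x,x'$ \emph{agree on $U$} if $x|_U = x'|_U$.

Let $B_r$ be the closed Euclidean ball of radius $r$ around $0$. Two configurations $x,x'$ are \emph{$\eps$-close} if $x$ and $x'+s$ agree on $B_{1/\eps}$ for some $|s| \leq \eps$. This defines the usual topology on tilings. For a set $X$ of configurations, let
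\[
X_0 = \{x \in X : 0 \text{ is a site of } x\},
\qquad
\mcP_r(X) = \{x|_{B_r} : x \in X_0\}.
\]
A \emph{space} is a nonempty closed translation-invariant set $X$ such that:
\begin{itemize}
\itemsep=0pt
\item every $\mcP_r(X)$ is finite (\emph{finite local complexity});
\item for some integer $D \geq 1$, every $x \in X$ has a site in every ball of radius $D$;
\item every translation orbit is dense (\emph{minimality}).
\end{itemize}
A space is compact and metrizable, its patterns occur with bounded gaps, and distinct sites are at distance at least some $\delta>0$. When two spaces are involved, $D$ and $\delta$ are chosen to suit both. A space is \emph{aperiodic} if $x+v=x$ implies $v=0$. It is \emph{effective} if the patterns of $\mcP_r(X)$ have algebraic coordinates and we are given $D$ and an algorithm that lists $\mcP_r(X)$ for each integer $r$.

\subsection{Local maps}

Let $X,Y$ be spaces and $A \in GL_d(\bbR)$. An \emph{$A$-map} is a continuous map $F : X \to Y$ such that $F(x+t) = F(x)+At$ for all $x,t$. A \emph{factor map} is an $A$-map with $A=I$, and a \emph{conjugacy} is a bijective factor map. An $A$-map from $X$ is the same thing as a factor map from the space $AX$. By minimality every $A$-map is onto, and two $A$-maps that differ by a translation at one point differ by that translation everywhere.

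We say that $F$ has \emph{radius} $r$ if $F(x),F(x')$ agree on $\{0\}$ whenever $x,x'$ agree on $B_r$. Agreement of $x,x'$ on $U+B_r$ then implies agreement of the images on $AU$. The map is \emph{local} if it has some radius. Spaces related by a local conjugacy are called \emph{mutually locally derivable}.

A \emph{table} of size $\ell$ and linear part $A$ assigns to each $P \in \mcP_\ell(X)$ a pattern $f(P)$ with sites in $AB_\ell$. It defines a map of radius $2\ell$ by
\[
F(x) \ = \bigcup_{u \text{ site of } x} \Big( f\big((x-u)|_{B_\ell}\big) + Au \Big).
\]
Conversely, an $A$-map of radius $r$ has a table of any size $\ell \geq r+D$, namely $f(x|_{B_\ell}) = F(x)|_{AB_D}$.

A table is \emph{algebraic} if $A$ and its patterns have algebraic coordinates. On effective spaces we can compose algebraic tables. We can also decide whether two of them with the same linear part define the same map, by comparing the images on $AB_D$ for $x \in X_0$, which is a finite check.

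\begin{lemm}
\label{lemm:inv}
The inverse of a bijective local $A$-map $F$ is local. If the spaces are effective and $F$ has an algebraic table, then an algebraic table of $F^{-1}$ can be computed.
\end{lemm}

\begin{proof}
Let $\eps$ be small. By uniform continuity of $F^{-1}$ there is $R \geq D$ such that, if $F(x),F(x')$ agree on $B_R$, then $x$ and $x'+s$ agree on $B_{1/\eps}$ for some $|s| \leq \eps$. By locality $F(x)$ and $F(x')+As$ agree on $B_D$. Thus $F(x')$ has sites $u$ and $u-As$, and $|As|<\delta$ forces $s=0$. So $F^{-1}$ has radius $R$.

If the table of $F$ is algebraic and $F(x) \in Y_0$, then one site of $x$ is algebraic, hence all of them are. So $F^{-1}$ has an algebraic table. We find one by enumerating algebraic tables $G$ until $GF$ is the identity.
\end{proof}

\subsection{Inflations}

An \emph{inflation} of a space $X$ is a bijective local $\phi$-map $\sigma : X \to X$, where all the eigenvalues of the \emph{expansion} $\phi$ have modulus greater than $1$. We call $(X,\sigma)$ a \emph{self-affine system}. It is \emph{self-similar} if $\phi$ is a similarity for some inner product. It is \emph{effective} if $X$ is effective and $\sigma$ is given by an algebraic table.

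A self-affine system is aperiodic, because a period $v$ of $x$ gives a period $\phi^{-n}v$ of $\sigma^{-n}(x)$, and these vectors tend to $0$. Replacing $\sigma$ by a power, we always assume that $|\phi v| \geq 2|v|$ for all $v$.

\begin{lemm}
\label{lemm:rho}
For every self-affine system there is an integer $\rho$, computable in the effective case, such that for all $n \geq 0$ and $U \subseteq \bbR^d$:
\begin{enumerate}
\itemsep=0pt
\item if $x,x'$ agree on $U+B_\rho$, then $\sigma^n(x),\sigma^n(x')$ agree on $\phi^n U$;
\item if $\sigma^n(x),\sigma^n(x')$ agree on $\phi^n(U+B_\rho)$, then $x,x'$ agree on $U$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $r$ be a radius of both $\sigma$ and $\sigma^{-1}$, and let $\rho \geq 2r$. For the first statement it is enough to have agreement on $U+\sum_{i<n}\phi^{-i}B_r \subseteq U+B_\rho$. For the second it is enough to have agreement on $\phi^nU+\sum_{i<n}\phi^iB_r \subseteq \phi^n(U+B_\rho)$.
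\end{proof}

\begin{exam}
\label{exam:tile}
A \emph{tile substitution} consists of an expanding matrix $\phi$ and a pattern $\sigma(a)$ for each $a \in \mcA$, for which there are nonempty compact sets $T_a$, each the closure of its interior, such that
\[
\phi T_a \ = \bigcup_{[v,b] \in \sigma(a)} (T_b+v)
\]
with disjoint interiors. The cell $[u,a]$ stands for the tile $T_a+u$, and its image is $\sigma(a)+\phi u$. A pattern is \emph{allowed} if it is contained in a translate of some $\sigma^n(a)$. We require that some power of $\sigma$ puts every letter in the image of every letter (\emph{primitivity}), and that there are finitely many allowed patterns of each bounded diameter, up to translation.

The tilings all of whose patterns are allowed form a space $X_\sigma$. Every allowed pattern occurs in it, and $\sigma$ maps it onto itself; see \cite{Sol97}. By Solomyak's theorem \cite{Sol98}, $\sigma$ is injective on $X_\sigma$ if and only if $X_\sigma$ is aperiodic.
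\end{exam}

The next proposition shows that our algorithms need only $\phi$ and the patterns $\sigma(a)$ as input.

\begin{prop}
\label{prop:tile}
Given a tile substitution as above with algebraic coordinates, it is decidable whether $X_\sigma$ is aperiodic. If it is, then $(X_\sigma,\sigma)$ is an effective self-affine system.
\end{prop}

\begin{proof}
Pass to a power with $|\phi v| \geq 2|v|$, and let $D$ bound the norms of the sites of the $\sigma(a)$. Then $T_a \subseteq B_D$. For $r \geq 2D$, the parents of a set of cells of diameter at most $r$ form a set of diameter at most $(r+2D)/2 \leq r$. So we obtain the allowed patterns of diameter at most $r$ by starting from single cells, applying $\sigma$ and taking subpatterns until nothing new appears.

We claim that $\mcP_r(X_\sigma)$ consists of the restrictions to $B_r$ of the patterns $Q$ that are maximal among the allowed patterns in $B_{r+2D}$ with a site at $0$. Such a $Q$ is contained in a tiling, so it is the restriction of that tiling to $B_{r+2D}$. Conversely, suppose that $Q$ contains $x|_{B_{r+2D}}$. The tiles of this last pattern cover $B_{r+D}$, so there is no room for an additional cell of $Q$ in $B_r$. This proves the claim, so $X_\sigma$ is effective.

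All the tilings of $X_\sigma$ have the same periods. These are algebraic, and whether $v$ is a period can be read on $\mcP_r(X_\sigma)$ for $r \geq |v|$. We search in parallel for a nonzero period and for an algebraic table $G$ such that $G\sigma$ is the identity. By Solomyak's theorem and Lemma~\ref{lemm:inv}, exactly one search succeeds.
\end{proof}

\subsection{Row substitutions}

A \emph{row substitution} $\sigma$ of height $k$ is a list $\sigma_0,\ldots,\sigma_{k-1}$ of morphisms of $\mcA^*$ for which there are integers $w_a(n) \to \infty$ with $w_a(0)=1$ and
\begin{equation}
\label{eq:width}
w_a(n+1) = w_{b_1}(n)+\cdots+w_{b_N}(n)
\quad \text{whenever } \sigma_j(a) = b_1 \cdots b_N.
\end{equation}
The \emph{supertile} $\sigma^n(a)$ is a rectangle in $\bbZ^2$ of width $w_a(n)$ and height $k^n$. We set $\sigma^0(a)=a$. The supertile $\sigma^{n+1}(a)$ is a stack of $k$ bands, numbered from the bottom, and band $j$ is the concatenation of $\sigma^n(b_1),\ldots,\sigma^n(b_N)$. Row number $\sum_{i<n} j_ik^i$ of $\sigma^n(a)$ is therefore $\sigma_{j_0}\cdots\sigma_{j_{n-1}}(a)$. These are simple instances of the rules studied in \cite{Fra08,FS14}.

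The subshift $\Sigma_\sigma \subseteq \mcA^{\bbZ^2}$ consists of the configurations whose finite patterns all occur in supertiles. If $\sigma$ is primitive then $\Sigma_\sigma$ is minimal, because every large square contains a supertile of high level. Factor maps and conjugacies of subshifts refer to the shift action.

\section{Undecidability results}

A \emph{queue machine} has a finite control and a queue of symbols. At each step it removes the first symbol, changes state and appends at most two symbols. Queue machines simulate Turing machines, so their halting problem is undecidable. We may assume that the queue is never empty, and that it initially holds a single symbol $\$$ which is never written again.

We add a dummy symbol $\star$ and pad every output to exactly two symbols. On reading $\star$, the machine keeps its state and appends $\star\star$. For any $i \geq 0$, the padded machine halts from the queue $\$\star^i$ if and only if the original machine halts.

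\begin{theo}
\label{theo:und}
It is undecidable whether two primitive row substitutions generate conjugate subshifts, even when both subshifts are aperiodic.
\end{theo}

\begin{proof}
Given a padded queue machine $M$, we construct $\sigma$ and $\sigma'$ such that $\Sigma_\sigma$ and $\Sigma_{\sigma'}$ are conjugate if and only if $M$ does not halt. Identify the symbols of $M$, including $\star$ and $\$$, with $1,\ldots,g-1$.

\medskip\noindent\emph{A finite automaton.}
Let $L$ be the set of words $(\alpha_i,\beta_i,\gamma_i)_{\ell \leq i<m}$ over $\{0,\ldots,g-1\}^3$ such that:
\begin{itemize}
\itemsep=0pt
\item there is exactly one $j$ with $\alpha_j=\$$, and $j>\ell$;
\item $\beta_\ell\gamma_\ell = \$\star$, and $\beta_i\gamma_i = \star\star$ for $\ell<i<j$;
\item the finite control of $M$, fed with $\alpha_j,\alpha_{j+1},\ldots$ from its initial state, reaches the halting state, and until then it outputs $\beta_i\gamma_i$ on reading $\alpha_i$.
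\end{itemize}
This language is regular. To a word $t_0\cdots t_{m-1}$ over $\{1,\ldots,g-1\}$, extended by $t_i=0$ for $i \geq m$, we associate the triples $e_i = (t_i,t_{2i},t_{2i+1})$.

If $e_\ell\cdots e_{m-1} \in L$, then $M$ halts. Indeed, $t_{2\ell}=\$$ gives $j=2\ell$, and $t_{2\ell}\cdots t_{4\ell-1} = \$\star^{2\ell-1}$. Started on this queue, $M$ has queue $t_i\cdots t_{2i-1}$ when it is about to read $t_i$, by induction on $i$. The third condition says that this run halts.

Conversely, if $M$ halts then for every $\ell \geq 1$ there is a word $t$ with $e_\ell\cdots e_{m-1} \in L$. Take $t_i=\star$ for $i<2\ell$, followed by all the symbols that enter the queue in the run from $\$\star^{2\ell-1}$, including the initial ones.

Fix a deterministic automaton with initial state $\qi$ and an absorbing state $\qa$, which it reaches exactly when the reversal of some prefix of its input is in $L$. Let $Q$ consist of $\qa$ and the states reachable from $\qi$. We write $q\cdot e$ for the transitions.

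\medskip\noindent\emph{The substitutions.}
Let $\mcA = Q \cup \{\oplus,\ominus,z,\#,S,h_0,h_1\}$. Choose $r \geq \max(g^2,|\mcA|+2)$ and let $k=r^2$. We identify a triple $(\alpha,\beta,\gamma)$ with the base $k$ digit $g\alpha+\beta+r\gamma$; this is injective. The automaton treats all other digits as $(0,0,0)$.

Give the letters $\oplus,\ominus$ the \emph{charges} $\chi=1,-1$, give all other letters charge $0$, and put
\[
w_a(n) = k^n + \chi(a)\,\frac{k^n-r^n}{2}.
\]
Comparing the coefficients of $k^n$ and $r^n$, we see that \eqref{eq:width} holds if each $\sigma_j(a)$ has $w_a(1)$ letters and total charge $r\chi(a)$. Since $w_a(1) \geq 3r$, any word $u$ of length at most $r$ can be completed to such a word, by appending at most $2r$ charged letters and then letters $z$. We fix such a completion, depending only on $u$ and $\chi(a)$, and denote it by $\langle u\rangle$.

Choose numbers $\nu(a) \in \{1,\ldots,|\mcA|\}$ which are distinct except that $\nu(h_0)=\nu(h_1)$. Define
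\[
\begin{array}{rcll}
\sigma_0(h_b) &=& \langle\, z\,(z^{g-2}{\ominus}{\ominus}h_b)^{g-1} \rangle & \text{for } b=0,1,\\
\sigma_1(a) \ = \ \sigma_2(a) &=& \langle\, \#\,z^{\nu(a)}S \,\rangle & \text{for } a \in \mcA,\\
\sigma_3(S) &=& \langle\, \qi\,\qa \,\rangle,\\
\sigma_4(S) &=& \langle\, h_0\,h_1 \,\rangle,\\
\sigma_{k-1}(q) &=& (q\cdot 0)(q\cdot 1)\cdots(q\cdot(k-1)) & \text{for } q \in Q,
\end{array}
\]
and let every other $\sigma_j(a)$ be the completion of the empty word. Every letter produces $S$ and every letter descends from $S$, so $\sigma$ is primitive. Identifying $h_0$ with $h_1$ gives a primitive row substitution $\sigma'$ and a factor map $\pi : \Sigma_\sigma \to \Sigma_{\sigma'}$.

In $\sigma_0(h_b)$, the $t$-th occurrence of $h_b$ is preceded by $(g+1)t$ letters of total charge $-2t$. Their supertiles of level $i$ have total width $gtk^i+tr^i$. So the occurrences of $h_b$ in the bottom row of $\sigma^m(h_b)$ are indexed by the words $t_0\cdots t_{m-1}$, and they lie at the positions
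\begin{equation}
\label{eq:pos}
\sum_{i<m} (gt_ik^i+t_ir^i)
\ = \ \sum_{i<m} (gt_i+t_{2i}+rt_{2i+1})\,k^i
\ = \ \sum_{i<m} e_ik^i.
\end{equation}
The letter at this position in the top row of $\sigma^m(q)$ is $q\cdot e_{m-1}\cdots e_0$.

Inside $\sigma^{m+1}(S)$, the supertile $\sigma^m(h_0)$ lies exactly above $\sigma^m(\qi)$, and $\sigma^m(h_1)$ lies exactly above $\sigma^m(\qa)$. The letters $h_b$ are produced only by $\sigma_4(S)$ and $\sigma_0(h_b)$. Hence every occurrence of $h_b$ in any $\sigma^n(S)$ lies in the bottom row of the upper half of such a pair.

\medskip\noindent\emph{Suppose that $M$ does not halt.}
By \eqref{eq:pos}, the letter below $h_1$ in $\sigma^n(S)$ is always $\qa$, and the letter below $h_0$ is never $\qa$. Every pattern of $\Sigma_\sigma$ occurs in some $\sigma^n(S)$. So $\pi$ is injective, and it is a conjugacy.

\medskip\noindent\emph{Suppose that $M$ halts.}
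Call two distinct configurations \emph{twins} if they agree outside finitely many rows. The existence of twins is a conjugacy invariant, since conjugacies of subshifts are block maps. We show that $\Sigma_\sigma$ has twins and $\Sigma_{\sigma'}$ does not.

Given $\ell \geq 1$, choose $t$ with $e_\ell\cdots e_{m-1} \in L$, and compare the two pairs of supertiles above, around the position \eqref{eq:pos}. The upper halves differ only in their bottom row, and they do differ at this position. Just below it, both lower halves contain the supertile $\sigma^\ell(\qa)$, at the same place. The position is at distance at least $k^{\ell-1}$ from both ends of this supertile, because $1 \leq e_{\ell-1} \leq k-2$. Letting $\ell \to \infty$, compactness gives two points of $\Sigma_\sigma$ that differ in exactly one row.

By compactness, each point of $\Sigma_{\sigma'}$ can be cut into horizontal bands of height $k^n$, each a concatenation of supertiles of level $n$. The letter $\#$ occurs only at the beginning of the words $\sigma'_1(a)=\sigma'_2(a)$, and these words determine $a$. By decoding $n$ times, each of the $2^n$ rows of a band whose digits are all in $\{1,2\}$ determines the supertiles of that band and their positions.

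Let $x,x' \in \Sigma_{\sigma'}$ agree outside $N$ rows. We claim that in any such decompositions their bands lie at the same heights. Suppose this holds at level $n$. All but finitely many bands of level $n$ then carry the same sequence of supertiles in $x$ and $x'$. Such a sequence contains the supertile of $\#$ exactly when the band has number $1$ or $2$ in its band of level $n+1$. This proves the claim at level $n+1$. Now take $2^n>N$. Each band is determined by a row on which $x$ and $x'$ agree, so $x=x'$.

Finally, taking $x=x'$ in this argument shows that the decomposition into supertiles is unique at each level, whether or not $M$ halts. A period preserves these decompositions, so it is zero. Thus $\Sigma_{\sigma'}$ and its extension $\Sigma_\sigma$ are aperiodic.
\end{proof}

\begin{rema}
If we draw each letter $a$ as a rectangle of width $1+\chi(a)/2$ and height $1$, the same rules become tile substitutions with expansion $kI$. Their vertices lie in $\frac12\bbZ^2$, so they have finite local complexity and belong to the setting of the next section. With unit squares, adjacent bands slide against each other by the unbounded amounts $\sum_i t_ir^i$, and these amounts carry the computation.
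\end{rema}

\section{Decidability results}

Throughout this section, $(X,\sigma)$ and $(Y,\tau)$ are self-affine systems in $\bbR^d$ with expansions $\phi$ and $\psi$, and $\rho$ satisfies Lemma~\ref{lemm:rho} for both. We first show that a factor map is a translate of a map of small radius which commutes with powers of the inflations. The radius leaves finitely many candidates, and the commutation allows us to check them.

\subsection{Rigidity of factor maps}

\begin{lemm}
\label{lemm:glue}
There is $\eps>0$ with the following property. Let $y,y' \in Y$, let $U \subseteq \bbR^d$ be connected, and let $c,c' : U \to \bbR^d$ be continuous. Suppose that $y-c(t)$ and $y'-c'(t)$ are $\eps$-close for all $t \in U$. Then there is $w$ such that $y$ and $y'+w$ agree on $c(U)$, and $|c(t)-c'(t)-w| \leq \eps$ for all $t \in U$.
\end{lemm}

\begin{proof}
Take $\eps<\min(\delta/3,1/(D+1))$. For each $t$ there is $w(t)$ within $\eps$ of $c(t)-c'(t)$ such that $y$ and $y'+w(t)$ agree on $c(t)+B_{1/\eps}$. If $t'$ is near $t$, the two balls contain a common site $u$ of $y$. Then $u-w(t)$ and $u-w(t')$ are sites of $y'$ at distance less than $\delta$, so they are equal. Thus $w$ is locally constant, hence constant.
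\end{proof}

The application to subshifts requires slightly more general maps. An \emph{orbit map of slope $A \in GL_d(\bbR)$} is a continuous map $F : X \to Y$ such that $F(x-t) = F(x)-c(x,t)$, where $c(x,\cdot)$ is continuous and, for every $\eta>0$, the function $|c(x,t)-At|-\eta|t|$ is bounded above on $X\times\bbR^d$. Every $A$-map is an orbit map of slope $A$.

\begin{theo}
\label{theo:rig}
Let $F : X \to Y$, and suppose that one of the following holds:
\begin{itemize}
\itemsep=0pt
\item[(a)] both systems are self-similar and $F$ is an orbit map of slope $A$;
\item[(b)] $F$ is an $A$-map, and a positive power of $A\phi A^{-1}$ is a positive power of $\psi$.
\end{itemize}
Then there are an $A$-map $F'$ of radius $\rho+1+\rho\|A^{-1}\|$ and integers $p,q \geq 1$ such that
\[
A\phi^p=\psi^qA, \qquad F'\sigma^p=\tau^qF', \qquad F(x)=F'(x)+w(x),
\]
with $w$ bounded. If $F$ is an $A$-map, then $w$ is constant.
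\end{theo}

\begin{proof}
\emph{Renormalization.}
There are strictly increasing sequences $n_k,m_k$ such that the matrices $A_k=\psi^{-m_k}A\phi^{n_k}$ converge to an invertible matrix $A_\infty$. In case (b) we can take $A_k=A$. In case (a), let $\lambda,\mu$ be the ratios of $\phi,\psi$. The powers of $\phi/\lambda$ and $\psi/\mu$ lie in compact groups, so we can choose $1 \leq \lambda^{n_k}/\mu^{m_k}<\mu$ and pass to a subsequence. Let $K$ bound all the $\|A_k^{\pm1}\|$, and define
\[
F_k=\tau^{-m_k}F\sigma^{n_k},
\qquad
g_k(x,t)=\phi^{-n_k}A^{-1}c\big(\sigma^{n_k}(x),\phi^{n_k}t\big).
\]
Then
\begin{equation}
\label{eq:equiv}
F_k(x-t)=F_k(x)-A_kg_k(x,t),
\qquad g_k(x,t) \to t,
\end{equation}
uniformly for $x \in X$ and bounded $t$. The convergence is trivial in case (b). In case (a) it follows from the definition of the slope, since $\|\phi^n\|\,\|\phi^{-n}\|$ is bounded.

\medskip\noindent\emph{Compactness.}
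Fix $r>0$, put $r'=K(r+\rho)$, and suppose that $x,x'$ agree on $B_{r'+\rho+2}$. Let $\eps$ be as in Lemma~\ref{lemm:glue}. We claim that for $k$ large, independently of $x$ and $x'$,
\begin{equation}
\label{eq:agree}
F_k(x) \text{ and } F_k(x')+s \text{ agree on } B_r \text{ for some } |s| \leq 2^{-m_k}\eps.
\end{equation}
Write $n=n_k$ and $m=m_k$. Choose $R$ such that configurations agreeing on $B_R$ have $\eps$-close images by $F$. Let $U=\phi^nB_{r'+1}$. For $k$ large, $\sigma^n(x)$ and $\sigma^n(x')$ agree on $\phi^nB_{r'+2} \supseteq U+B_R$. So Lemma~\ref{lemm:glue} applies to $y=F\sigma^n(x)$ and $y'=F\sigma^n(x')$, with the functions $c(\sigma^n(x),\cdot)$ and $c(\sigma^n(x'),\cdot)$. Both vanish at $0$, so we get $|w| \leq \eps$ such that $y$ and $y'+w$ agree on $A\phi^n g_k(x,B_{r'+1})$.

For $k$ large we have $|g_k(x,t)-t| \leq 1$ on $B_{r'+1}$. Then $g_k(x,B_{r'+1})$ contains every $v \in B_{r'}$, by Brouwer's theorem applied to $t \mapsto v+t-g_k(x,t)$. Hence $y$ and $y'+w$ agree on
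\[
A\phi^nB_{r'} \ = \ \psi^mA_kB_{r'} \ \supseteq \ \psi^mB_{r+\rho},
\]
and Lemma~\ref{lemm:rho} gives \eqref{eq:agree} with $s=\psi^{-m}w$.

Each $F_k$ is uniformly continuous, so \eqref{eq:equiv} and \eqref{eq:agree} show that the sequence $(F_k)$ is equicontinuous. By the Arzel\`a--Ascoli theorem, we may assume that it converges uniformly to a map $G$. By \eqref{eq:equiv}, $G$ is an $A_\infty$-map. It is also local. Indeed, take $r=1$ and $x,x'$ as above. If $[0,a] \in G(x)$, then $F_k(x)$ has a cell of type $a$ whose vector tends to $0$. By \eqref{eq:agree} so does $F_k(x')$, and therefore $[0,a] \in G(x')$.

\medskip\noindent\emph{Back to $F$.}
For $k$ large, $G(x)$ and $F_k(x)$ are $\eps$-close for all $x$. Apply Lemma~\ref{lemm:glue} to these two configurations, with $U=\bbR^d$ and the functions $A_\infty t$ and $A_kg_k(x,t)$. It shows that $G(x)$ is a translate of $F_k(x)$ by at most $\eps$, and that the difference of the two functions is bounded. For fixed $k$ we have $g_k(x,t)=t+o(|t|)$ as $|t| \to \infty$, so $A_k=A_\infty$.

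It follows that $G_k=\tau^{m_k}G\sigma^{-n_k}$ is a local $A$-map, and that $G_k(x)$ is a translate of $F(x)$ by a vector bounded independently of $x$. Take two large indices $k<k'$, and let $p=n_{k'}-n_k$ and $q=m_{k'}-m_k$. From $A_k=A_{k'}$ we get $A\phi^p=\psi^qA$. The $A$-maps $G_k$ and $G_{k'}=\tau^qG_k\sigma^{-p}$ differ by a constant translation, so $\tau^qG_k=G_k\sigma^p+s$ for some $s$. Let $F'=G_k+v$, where $(I-\psi^q)v=s$. Then $\tau^qF'=F'\sigma^p$, and $F$ is a bounded translate of $F'$. If $F$ is an $A$-map, this translation is constant.

\medskip\noindent\emph{The radius.}
We know that $F'$ has some radius $R'$. Let $r=\rho\|A^{-1}\|$, and suppose that $x,x'$ agree on $B_{r+1+\rho}$. For $j$ large, their images by $\sigma^{pj}$ agree on $\phi^{pj}B_r+B_{R'}$. Hence $\tau^{qj}F'(x)=F'\sigma^{pj}(x)$ and $\tau^{qj}F'(x')$ agree on $A\phi^{pj}B_r=\psi^{qj}AB_r \supseteq \psi^{qj}B_\rho$. By Lemma~\ref{lemm:rho}, $F'(x)$ and $F'(x')$ agree on $\{0\}$.
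\end{proof}

\subsection{Decidability of conjugacy for self-similar tilings}

A configuration $z$ is \emph{$r$-legal} if it is nonempty and $(z-u)|_{B_r} \in \mcP_r(Y)$ for every site $u$ of $z$. Since $Y$ is closed, $z \in Y$ if and only if $z$ is $r$-legal for all $r$. A table of $\tau$ of size $\ell$ can be applied to any $\ell$-legal configuration.

\begin{lemm}
\label{lemm:legal}
Let $r_*=2D+4\ell+1$. If $r \geq r_*$ and $z$ is $r$-legal, then $\tau(z)$ is $(r+1)$-legal.
\end{lemm}

\begin{proof}
Every point $v$ is within $D$ of a site of $z$. Otherwise, let $u$ be a site nearest to $v$. A ball of radius $D$ centered on the segment $[u,v]$, at distance slightly more than $D$ from $u$, contains no site and lies in $u+B_r$, which is impossible.

So $z$ agrees with some $y \in Y$ on $v+B_{r-D}$. Then $\tau(z)$ agrees with $\tau(y)$ on $\psi(v+B_{r-D-2\ell})$, which contains $\psi v+B_{r+1}$. As $v$ is arbitrary, the result follows.
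\end{proof}

\begin{theo}
\label{theo:dec}
Let $(X,\sigma)$ and $(Y,\tau)$ be effective self-affine systems. Suppose that both are self-similar, or that their expansions have a common power.
\begin{enumerate}
\itemsep=0pt
\item Every factor map $X \to Y$ is local. One can compute a finite list of factor maps, given by algebraic tables, that contains every factor map up to translation.
\item The spaces are conjugate if and only if each is a factor of the other. In that case every factor map between them is a conjugacy.
\end{enumerate}
In particular, factorization, conjugacy and mutual local derivability are decidable for aperiodic self-similar tile substitutions with algebraic coordinates, in every dimension.
\end{theo}

\begin{proof}
\emph{Candidates.}
Let $r=2\rho+1+2D$. By search, find $R$ and $P_0 \in \mcP_R(X)$ such that each $P \in \mcP_r(X)$ equals $(P_0-u_P)|_{B_r}$ for a site $u_P$ with $|u_P|+r \leq R$. They exist by minimality. Let $x_0 \in X_0$ satisfy $x_0|_{B_R}=P_0$.

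Let $F$ be a factor map. By Theorem~\ref{theo:rig}, some translate of $F$ has radius $2\rho+1$. After a further translation by at most $D$, we may assume that $F(x_0) \in Y_0$ and that $F$ has radius $r-D$. Then $F$ is given by the table
\[
f_Q(P)=(Q-u_P)|_{B_D}, \qquad \text{where } Q=F(x_0)|_{B_R} \in \mcP_R(Y).
\]
So the finitely many algebraic tables $f_Q$, for $Q \in \mcP_R(Y)$, include all the factor maps up to translation.

\medskip\noindent\emph{Verification.}
Let $F$ be the map defined by one of these tables. We must decide whether $F(X) \subseteq Y$. For a given integer $r'$, a finite check tells whether all the $F(x)$ are $r'$-legal. We reject $F$ if this fails for $r_*$. Otherwise all the maps $\tau^qF$ are defined, by Lemma~\ref{lemm:legal}, and we run two searches in parallel:
\begin{itemize}
\itemsep=0pt
\item for an integer $r'$ such that some $F(x)$ is not $r'$-legal;
\item for $p,q \geq 1$ and an algebraic vector $s$ such that $\phi^p=\psi^q$ and $F\sigma^p=\tau^qF+s$ on $X$.
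\end{itemize}
Each instance of the second condition is an equality between two explicit local maps, so it can be tested.

If $F(X) \not\subseteq Y$, the first search succeeds. If $F(X) \subseteq Y$, then $F$ is a factor map, and Theorem~\ref{theo:rig} provides $p,q,s$. The vector $s$ is algebraic, because the sites of $F\sigma^p(x_0)$ and $\tau^qF(x_0)$ are. So the second search succeeds.

Conversely, suppose that the second search succeeds. Since $\sigma$ is onto, $F(X)=\tau^qF(X)+s$. By Lemma~\ref{lemm:legal} and induction, the elements of $F(X)$ are $r'$-legal for all $r' \geq r_*$, so $F(X) \subseteq Y$. This proves the first statement.

\medskip\noindent\emph{Conjugacy.}
By the first statement, there are finitely many factor maps $X \to X$ up to translation. If $H$ is one of them, then $H^j=H^i+s$ for some $i<j$. As $H^i$ is onto, $H^{j-i}$ is a translation, so $H$ is bijective. If $F : X \to Y$ and $G : Y \to X$ are factor maps, then $GF$ is bijective, so $F$ is a conjugacy. This proves the second statement. The last sentence of the theorem follows by Proposition~\ref{prop:tile}.
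\end{proof}

\subsection{Decidability of conjugacy for self-affine tilings}

Conjugate self-affine systems need not have expansions with a common power. For instance, the direct product of two Thue--Morse tilings has inflations with expansions $\mathrm{diag}(2,2)$ and $\mathrm{diag}(2,4)$. We deal with this by using Theorem~\ref{theo:dec} to find a second inflation of one of the spaces.

\begin{theo}
\label{theo:comm}
Conjugacy is decidable for pairs of effective self-affine systems whose expansions commute, and for pairs in which at least one system is self-similar. In both cases every conjugacy is local.
\end{theo}

\begin{proof}
By symmetry, we may assume that $\phi\psi=\psi\phi$ or that $(X,\sigma)$ is self-similar. The space $\psi X$ is effective, and it has the inflation $\psi x \mapsto \psi\sigma(x)$, with expansion $\psi\phi\psi^{-1}$. Either this matrix equals $\phi$, or both $\psi X$ and $X$ are self-similar. So Theorem~\ref{theo:dec} applies to $\psi X$ and $X$.

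If $H : X \to Y$ is a conjugacy, then $H^{-1}\tau H$ is a bijective $\psi$-map of $X$, so $\psi X$ is conjugate to $X$. We test this last property, and answer ``no'' if it fails. If it holds, Theorem~\ref{theo:dec} gives an algebraic table of a conjugacy $C : \psi X \to X$. The map $\tau'(x)=C(\psi x)$ is an inflation of $X$ with expansion $\psi$. We conclude by applying Theorem~\ref{theo:dec} to $(X,\tau')$ and $(Y,\tau)$.
\end{proof}

\subsection{Applications}
\label{sec:applis}

\paragraph{Block substitutions}
A \emph{block substitution} maps every letter to a box of a fixed size $k_1\times\cdots\times k_d$, with all $k_i \geq 2$.

\begin{coro}
Conjugacy is decidable for the aperiodic $\bbZ^d$-subshifts generated by primitive block substitutions of arbitrary, possibly different, sizes.
\end{coro}

\begin{proof}
These are tile substitutions with unit cubes and diagonal expansions, so Theorem~\ref{theo:comm} applies to their tiling spaces. A conjugacy of the subshifts extends to the tiling spaces. Conversely, let $F$ be a conjugacy of the tiling spaces. The offset between the lattices of sites of $x$ and $F(x)$ is a continuous invariant function with values in $\bbR^d/\bbZ^d$, so it is constant. Hence a translate of $F$ restricts to a conjugacy of the subshifts.
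\end{proof}

\paragraph{Similarity and homeomorphism}
Tilings are often compared without fixing their scale or orientation. The explicit radius in Theorem~\ref{theo:rig} also leaves finitely many choices for the linear part.

\begin{prop}
\label{prop:bounded}
Given two effective self-similar systems and an integer $K$, one can compute a finite list of algebraic tables of maps $X \to Y$ that contains, up to translation, every $A$-map with $\|A\|,\|A^{-1}\| \leq K$.
\end{prop}

\begin{proof}
Let $R=\rho+1+K\rho$. By search, find linearly independent vectors $v_1,\ldots,v_d$ such that some $x \in X_0$ agrees with every $x-v_i$ on $B_{R+KD}$. They exist because patterns occur with bounded gaps.

If there is an $A$-map as in the statement, there is one of radius $R$, say $F'$. Then $F'(x)$ and $F'(x)-Av_i$ agree on $AB_{KD} \supseteq B_D$. So $Av_i$ is a difference of two sites of an element of $Y$, and it has length at most $K|v_i|$. This leaves a computable finite set of algebraic matrices $A$. For each invertible one, apply Theorem~\ref{theo:dec} to $AX$ and $Y$.
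\end{proof}

\begin{coro}
\label{coro:homeo}
Let $X,Y$ be generated by aperiodic tile substitutions with algebraic coordinates, whose expansions are Euclidean similarities. It is decidable whether $AX$ is conjugate to $Y$ for some similarity $A$. If $d=1$, or if $d=2$ and no power of $\phi$ is scalar, it is decidable whether $X$ and $Y$ are homeomorphic.
\end{coro}

\begin{proof}
Composing with a power of $\sigma$, we may assume that the ratio of $A$ is between $1$ and the ratio of $\phi$. Proposition~\ref{prop:bounded} leaves finitely many matrices, and Theorem~\ref{theo:dec} tests each of them.

By a theorem of Kwapisz \cite{Kwa11}, two aperiodic self-similar tiling spaces $X,Y$ are homeomorphic if and only if $AX$ is conjugate to $Y$ for some $A \in GL_d(\bbR)$. If $d=1$, then $A$ is a similarity. In the planar case, Theorem~\ref{theo:rig} gives $A\phi^p=\psi^qA$, so $\phi^p$ is also a similarity for the inner product $\langle A\cd,A\cd\rangle$. A rotation by an irrational multiple of $\pi$ preserves only the multiples of the standard inner product, so $A$ is a similarity again.
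\end{proof}

\paragraph{Combinatorial substitutions in $\bbZ^d$}
A \emph{grid} on an aperiodic space $X$ consists of commuting homeomorphisms $S_1,\ldots,S_d$ of $X_0$, of the form $S_i(x)=x-e_i(x)$ with $e_i$ locally constant, whose orbits are exactly the sets $\{x-u : u \text{ site of } x\}$, and which generate a free action $S$ of $\bbZ^d$. It is given by the finitely many values of the $e_i$ on some $\mcP_r(X)$. We write $S^n(x)=x-\eta(x,n)$.

A grid gives integer coordinates to the sites, and reading the pattern around each site identifies $(X_0,S)$ with a minimal $\bbZ^d$-subshift. In these coordinates the inflation acts by a base rule and finitely many concatenation rules, as in \cite{JK12}. The coding of a discrete plane by $\bbZ^2$ in \cite{ABS04} is of this kind. For $d=1$, taking $S$ to be the move to the next tile gives every aperiodic primitive substitution subshift. The subshift depends on the grid, so the following result is not a special case of Theorem~\ref{theo:dec}.

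\begin{theo}
\label{theo:grid}
Given two effective self-similar systems with grids $S$ and $S'$, it is decidable whether the subshift $(Y_0,S')$ is a factor of $(X_0,S)$, and whether the two are conjugate.
\end{theo}

The proof uses a computation in the first cohomology group, in the spirit of \cite{AP98}. A \emph{cocycle} assigns a vector $\xi(x,u) \in \bbQ^d$ to each $x \in X_0$ and each site $u$ of $x$, so that $\xi(x,u+v)=\xi(x,u)+\xi(x-u,v)$. Any two sites are joined by a chain of sites with steps of length at most $3D$, so $\xi$ is determined by its values for $|u| \leq 3D$. It has \emph{radius} $r$ if these values depend only on $u$ and $x|_{B_r}$. It is a \emph{coboundary} if $\xi(x,u)=\beta(x-u)-\beta(x)$ for a locally constant $\beta : X_0 \to \bbQ^d$. For any configuration $x$ of a space, let $b(x)$ be its lexicographically least site in $B_D$.

\begin{lemm}
\label{lemm:cob}
For an effective self-affine system, it is decidable whether a cocycle of finite radius is a coboundary.
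\end{lemm}

\begin{proof}
Define $\hat\sigma : X_0 \to X_0$ by $\hat\sigma(x)=\sigma(x)-b(\sigma(x))$. Write $\hat\sigma(x-u)=\hat\sigma(x)-\hat u$, and put $(T\xi)(x,u)=\xi(\hat\sigma(x),\hat u)$. If $\xi$ is the coboundary of $\beta$, then $T\xi$ is the coboundary of $\beta\hat\sigma$.

Conversely, suppose that $T\xi$ is the coboundary of $\beta$. For $y \in X_0$, let $x=\sigma^{-1}(y)-b(\sigma^{-1}(y))$, and write $y=\hat\sigma(x)-w$. The function $y \mapsto \beta(x)+\xi(\hat\sigma(x),w)$ is locally constant because $\sigma^{-1}$ is local, and by the cocycle identity its coboundary is $\xi$.

Since $\sigma$ is local and $|\phi v| \geq 2|v|$, there is a computable $c$ such that $T$ turns radius $r$ into radius $r/2+c$. The same holds for $\beta \mapsto \beta\hat\sigma$, where a function has radius $r$ if it depends only on $x|_{B_r}$. Take $r>2c+3D$ at least as large as the radius of $\xi$. Let $V$ be the finite-dimensional vector space of cocycles of radius $r$, and let $C \subseteq V$ be the space of coboundaries of functions of radius $r-3D$. Both are $T$-invariant.

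By the above, $\xi$ is a coboundary if and only if $T^n\xi \in C$ for some $n$. Working in $V/C$, we see that this is equivalent to $T^N\xi \in C$, for any $N \geq \dim V$. Counting patterns gives such an $N$, and membership in $C$ is a finite system of linear equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:grid}]
\emph{The slope of a grid.}
Let $\lambda$ be the ratio of $\phi$. By Lemma~\ref{lemm:rho}, $x|_{B_r}$ is determined by $\sigma^{-n}(x)$ on a ball of bounded radius, for some $n$ with $\lambda^n=O(r)$. So the pattern $x|_{B_r}$ occurs with gaps $O(r)$. Such linearly repetitive spaces are uniquely ergodic \cite{LP03}, and therefore so is $(X_0,S)$.

The averages of the $e_i$ over large cubes thus converge uniformly to the columns of a matrix $E$. The average of $\eta(x,\cdot)$ over the cube $n+[0,N)^d$ is within $O(N)$ of $\eta(x,n)$, and its increments in $n$ are these averages. Hence $\eta(x,n)=En+o(|n|)$, uniformly in $x$.

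The values of the $e_i$ give a bound on $\|E\|$. By search, find $N$ such that every site in $B_{3D}$ of every $x \in X_0$ is $\eta(x,n)$ for some $|n| \leq N$. Following chains of sites gives $|n| \leq N(|\eta(x,n)|/D+1)$ for all $n$, so $E$ is invertible and $\|E^{-1}\| \leq N/D$. Define $\eta'$ and $E'$ in the same way for $Y$. We obtain a computable bound $K$ on $\|A^{\pm1}\|$, where $A=E'E^{-1}$.

\medskip\noindent\emph{From subshifts to tilings.}
Let $\Phi : (X_0,S) \to (Y_0,S')$ be a factor map. For $x \in X$, choose a site $u_0$ and let $y=\Phi(x-u_0)$. To the site $u=u_0+\eta(x-u_0,n)$ associate the site $p(u)=\eta'(y,n)$ of $y$, so that $\Phi(x-u)=y-p(u)$. Put
\[
F(x)=y-\sum_u \theta_u\,p(u),
\]
where the weights $\theta_u$ are proportional to $\max(2D-|u|,0)$ and have sum $1$. This does not depend on $u_0$, and it is continuous in $x$. Since $p(u)-p(u')=A(u-u')+o(|u-u'|)$ uniformly, $F$ is an orbit map of slope $A$.

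By Theorem~\ref{theo:rig}, $F$ is a bounded translate of a map $G$ in the finite list of Proposition~\ref{prop:bounded}. For each $G$ in this list, define $\hat G : X_0 \to Y_0$ by $\hat G(x)=G(x)-b(G(x))$. We have shown that
\begin{equation}
\label{eq:beta}
\Phi(x)=(S')^{\beta(x)}\hat G(x)
\end{equation}
for some $G$ in the list and some bounded $\beta : X_0 \to \bbZ^d$. The level sets of $\beta$ are closed and finite in number, so $\beta$ is locally constant.

\medskip\noindent\emph{The test.}
For $G$ in the list, define $\gamma$ by $\hat G(S^nx)=(S')^{\gamma(x,n)}\hat G(x)$, and let $\xi_G(x,\eta(x,n))=n-\gamma(x,n)$. This is a computable cocycle of finite radius. For a locally constant $\beta$, formula \eqref{eq:beta} defines a factor map if and only if $\xi_G$ is the coboundary of $\beta$. If $\xi_G$ is the coboundary of a rational function $\beta$, then $\beta$ is constant modulo $\bbZ^d$ by minimality, so it can be taken integral. Thus a factor map exists if and only if some $\xi_G$ is a coboundary, and Lemma~\ref{lemm:cob} decides this.

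By minimality, $G$ determines $\beta$ up to a constant. So there are finitely many factor maps up to shifts. As in the proof of Theorem~\ref{theo:dec}, it follows that the two subshifts are conjugate if and only if each is a factor of the other.
\end{proof}

\section{Conclusion and open problems}

For aperiodic self-similar tilings with finite local complexity, and for their codings by $\bbZ^d$, all the factor maps between two systems can be found by an algorithm. Primitivity and rectangular supertiles alone are not enough for this, even in dimension two. The following questions are not answered by our methods.
\begin{itemize}
\itemsep=0pt
\item Is conjugacy decidable for all self-affine systems? The remaining case is that of two expansions which are not similarities and have no commuting powers.
\item Is homeomorphism of self-similar tiling spaces decidable in every dimension? By \cite{Kwa11} and Proposition~\ref{prop:bounded}, it would be enough to bound the distortion of one linear part $A$, when such an $A$ exists.
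\item Do the results extend to tilings in which the tiles appear in infinitely many orientations, such as the pinwheel tilings?
\item Is measure-theoretic isomorphism of self-similar systems decidable?
\end{itemize}

\end{document}
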